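\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}

\title{Boltzmann's ergodic hypothesis with one randomly flipped velocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study classical Hamiltonian systems in which a single velocity component changes sign at random times. Lykov and Malyshev showed that this makes almost every linear system ergodic on its energy surfaces, and conjectured the same for generic nonlinear systems. We prove their conjecture. For a generic smooth potential and Poisson flips, the process converges to the Liouville measure on every regular energy surface, exponentially fast in total variation and uniformly in the initial state. The proof adapts an argument of Bena\"im, Hurth and Strickler on zeros of averaged vector fields. Our criterion is necessary and sufficient for single-well potentials, and it covers the quartic Fermi--Pasta--Ulam chain and the Toda chain. A second criterion gives convergence from almost every state for anharmonic networks on arbitrary connected graphs and for a Lennard-Jones gas in an asymmetric container.
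\end{abstract}

\section{Introduction}

Let $n\ge2$, let $\Omega\subset\RR^n$ be a connected open set, and let $V:\Omega\to\RR$ be smooth. The Hamiltonian $H(q,p)=\frac12|p|^2+V(q)$ generates Newton's equations
\begin{equation}\label{eq:newton}
\dot q=p,\qquad \dot p=-\nabla V(q).
\end{equation}
Fix $h\in\RR$ and a compact connected component $K$ of $\{V\le h\}$ such that $\nabla V\neq0$ on $K\cap\{V=h\}$. The set
$$M=\{(q,p)\in K\times\RR^n : H(q,p)=h\}$$
is a compact connected manifold of dimension $2n-1$, which we call a \emph{regular energy surface}. Its normalized Liouville measure $\mu$ is preserved by the flow $\varphi_t$ of \eqref{eq:newton} and by the \emph{flip}
$$\sigma(q,p_1,p_2,\dots,p_n)=(q,-p_1,p_2,\dots,p_n).$$
We consider the process $Z$ on $M$ that follows $\varphi_t$ and is flipped at the times of a Poisson process of arbitrary rate $\lambda>0$. Its semigroup $(P_t)$ leaves $\mu$ invariant.

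Without flips, ergodicity fails for generic Hamiltonians \cite{MM74}. Lykov and Malyshev \cite{LM15,LM17} therefore proposed a new form of Boltzmann's hypothesis: for almost all potentials, contact with the outside world through one degree of freedom should be enough for ergodicity. They proved this for the flip model when $V(q)=\frac12\langle q,Sq\rangle$ with $S$ positive definite, assuming that $e_1$ is a cyclic vector for $S$ and that the eigenfrequencies are rationally independent. Their conclusion is that time averages converge to $\mu$ from every initial state. In the introduction of \cite{LM15} they conjecture that the same holds for nonlinear systems. Their proof uses the invariant tori of the linear flow, and as far as we know the nonlinear problem has remained open. Other work on anharmonic systems either puts conservative noise on every particle, as in \cite{FFL94}, or couples some particles to dissipative heat baths, as in \cite{CE14,CEHR18,Raq19}.

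Our starting point is that $Z$ is a randomly switched flow. If $N_t$ counts the flips, then $\sigma^{N_t}Z_t$ switches between the vector field $F^0$ of \eqref{eq:newton} and its image $F^1=\sigma_*F^0$. We have $F^0=B+A$ and $F^1=B-A$, where
$$A=p_1\partial_{q_1}-\partial_1V\,\partial_{p_1},\qquad B=\sum_{j\ge2}\big(p_j\partial_{q_j}-\partial_jV\,\partial_{p_j}\big).$$
Bena\"im, Hurth and Strickler \cite{BHS18}, building on \cite{LLC17}, observed that a switched system can spend time without moving at a point where a barycentric combination of its vector fields vanishes. This turns controllability in free time into controllability in fixed time. Here such points always exist: for each critical point $c\in K$ of $V$, the mean $B=\frac12(F^0+F^1)$ vanishes at
$$z_c=\Big(c,\ \sqrt{2(h-V(c))}\,e_1\Big).$$
In the linear case this is also the state towards which the system is steered in \cite{LM15}. We show that $Z$ is exponentially ergodic under the following two conditions (Theorem \ref{thm:main}):
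\begin{enumerate}
\item[\textbf{(i)}] Every solution $q:\RR\to K$ of \eqref{eq:newton} with energy at most $h$ and with $q_1$ constant is an equilibrium.
\item[\textbf{(ii)}] For each critical point $c\in K$, the states reachable from $z_c$ form a set of positive Liouville measure.
\end{enumerate}
Condition \textbf{(ii)} follows from a Kalman condition on the Hessians $\nabla^2V(c)$. Both conditions hold for generic potentials, and also for generic pair potentials. This proves the conjecture (Theorem \ref{thm:generic}), including for the non-exponential flip times allowed in \cite{LM15}. In summary,
$$\text{generic }V\ \Longrightarrow\ \textbf{(i)}\text{ and Kalman}\ \Longrightarrow\ \textbf{(i)}\text{ and }\textbf{(ii)}\ \Longrightarrow\ \text{exponential ergodicity}.$$
For single-well potentials, the last implication is an equivalence when all energies are considered (Corollary \ref{cor:iff}).

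Systems of identical particles are not generic, and their symmetries may produce exceptional initial states. For analytic potentials we give a second criterion (Theorem \ref{thm:analytic}), which yields convergence from almost every state. Examples are treated in Section \ref{sec:app}. We obtain no explicit bound on the rate in Theorem \ref{thm:main}, and no rate in Theorem \ref{thm:analytic}.

\section{Definitions and main results}

For $\bt=(t_0,\dots,t_k)\in\RR^{k+1}$, set
$$\Phi_\bt=\varphi_{t_k}\circ\sigma\circ\varphi_{t_{k-1}}\circ\dots\circ\sigma\circ\varphi_{t_0},\qquad |\bt|=t_0+\dots+t_k.$$
When all $t_i\ge0$, we call $\bt$ a \emph{schedule} with $k$ flips and duration $|\bt|$. The set $\gamma^+(z)$ of states \emph{reachable} from $z$ consists of the points $\Phi_\bt(z)$, where $\bt$ ranges over all schedules. Conditionally on $N_T=k$, we have $Z_T=\Phi_\bt(Z_0)$ with $\bt$ uniformly distributed among the schedules with $k$ flips and duration $T$. Hence, for an open set $W$ and $T>0$, the function $P_T(\cdot,W)$ is lower semicontinuous, and it is positive at $z$ as soon as some schedule of duration $T$ takes $z$ into $W$.

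The flow of $F^1$ is $\sigma\varphi_t\sigma$. By the Trotter formula, the flow of $B$ is
\begin{equation}\label{eq:trotter}
\psi_t=\lim_{m\to\infty}\big(\sigma\varphi_{t/2m}\,\sigma\varphi_{t/2m}\big)^m.
\end{equation}
For $t\ge0$, the maps on the right come from schedules of duration $t$.

\begin{definition}
A vector $\bt$ is \emph{regular for} $z$ if the map $\mathbf{s}\mapsto(\Phi_{\mathbf s}(z),|\mathbf s|)\in M\times\RR$ is a submersion at $\bt$. Equivalently, the restriction of $\mathbf{s}\mapsto\Phi_{\mathbf s}(z)$ to $\{|\mathbf s|=|\bt|\}$ is a submersion at $\bt$.
\end{definition}

We normalize the total variation distance as $\|\nu-\nu'\|=\sup_E|\nu(E)-\nu'(E)|$.

\begin{definition}
The process is \emph{exponentially ergodic} on $M$ if there are $C,\kappa>0$ such that $\|P_t(z,\cdot)-\mu\|\le Ce^{-\kappa t}$ for all $z\in M$ and $t\ge0$.
\end{definition}

Let $\fg$ be the ideal generated by $A$ in the Lie algebra generated by $A$ and $B$, and let $\fg(z)=\{Y(z):Y\in\fg\}$. As in \cite{BH12,BLMZ15}, the \emph{weak bracket condition} at $z$ is $\fg(z)+\RR B(z)=T_zM$, and the \emph{strong bracket condition} is $\fg(z)=T_zM$. We use the following classical result \cite{Kre74}; see also \cite[Theorem 4.1]{BLMZ15}.

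\begin{theorem}[Krener]\label{thm:krener}
Suppose that the Lie algebra generated by two complete smooth vector fields $X^0,X^1$ spans the tangent space at $z$. Then, for some $i_1,\dots,i_m\in\{0,1\}$, the map $(t_1,\dots,t_m)\mapsto e^{t_mX^{i_m}}\circ\dots\circ e^{t_1X^{i_1}}(z)$ is a submersion at a point with positive coordinates.
\end{theorem}

By inserting zero durations, any composition of the flows of $F^0$ and $F^1$ can be written as some $\Phi_\bt$. So the weak bracket condition at $z$ implies that $\gamma^+(z)$ has nonempty interior. Applying the theorem to the fields $(F^0,1)$ and $(F^1,1)$ on $M\times\RR$ shows that, under the strong bracket condition at $z$, some schedule is regular for $z$.

\subsection{Main result}

\begin{theorem}\label{thm:main}
Let $M$ be a regular energy surface satisfying \emph{\textbf{(i)}}. Then $Z$ is exponentially ergodic on $M$ if and only if \emph{\textbf{(ii)}} holds.
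\end{theorem}

The theorem rests on two propositions, proved in Section \ref{sec:proof}. The first is the argument of \cite[Proposition 2.9]{BHS18} in our setting. The second extends the covering theorem of \cite{LM15} to nonlinear systems.

\begin{proposition}\label{prop:regular}
Let $c\in K$ be a critical point of $V$ with $\mu(\gamma^+(z_c))>0$. Then some schedule with positive entries is regular for $z_c$.
\end{proposition}

\begin{proposition}\label{prop:cover}
Under \emph{\textbf{(i)}} and \emph{\textbf{(ii)}}, there are $k$ and $T$ such that any state of $M$ can be taken to any other by a schedule with exactly $k$ flips and duration at most $T$.
\end{proposition}

We also need a standard consequence of the change of variables formula.

\begin{lemma}\label{lem:overlap}
Let $\nu$ be an absolutely continuous probability measure on an open subset $\Theta$ of a Euclidean space. Let $f:M\times\Theta\to M$ be smooth, and let $\nu_y$ be the image of $\nu$ under $f(y,\cdot)$. If $f(z,\cdot)$ is a submersion on a set of $\nu$-measure $a$, then
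$$\limsup_{y,y'\to z}\|\nu_y-\nu_{y'}\|\le1-a.$$
\end{lemma}

\begin{proof}
Let $\Theta_0$ be the open set on which $f(z,\cdot)$ is a submersion. The part of $\nu$ outside $\Theta_0$ contributes at most $1-a$. On $\Theta_0$, the density of $\nu$ is an $L^1$ limit of finite sums of continuous functions $g$ with arbitrarily small compact supports in $\Theta_0$. It is therefore enough to show that the image of one measure $g(\theta)\,d\theta$ depends continuously on $y$ near $z$, in total variation.

Choose a linear map $\pi$ such that $\theta\mapsto(f(y,\theta),\pi\theta)$ is a diffeomorphism on a neighborhood of the support of $g$, for all $y$ near $z$. The image of $g(\theta)\,d\theta$ under this map has a density that is jointly continuous in $y$ and the space variable, and is supported in a fixed compact set. This image is thus continuous in total variation, and so is its first marginal.
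\end{proof}

Conditioning on the number of flips gives
\begin{equation}\label{eq:overlap}
\limsup_{y,y'\to z}\|P_T(y,\cdot)-P_T(y',\cdot)\|\le \mathbb P\big(\text{the schedule of $Z$ on $[0,T]$ is not regular for $z$}\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $P_t(z,\gamma^+(z))=1$, exponential ergodicity implies $\mu(\gamma^+(z))=1$ for all $z$, and hence \textbf{(ii)}.

Conversely, assume \textbf{(ii)}, and let $c$ minimize $V$ on $K$. It is a critical point. By Proposition \ref{prop:regular} and \eqref{eq:overlap}, there are $T_1,a>0$ and an open neighborhood $W$ of $z_c$ such that
$$\|P_{T_1}(y,\cdot)-P_{T_1}(y',\cdot)\|\le1-a\qquad\text{for all }y,y'\in W.$$
By Proposition \ref{prop:cover}, every $z$ can be taken to $z_c$ in time at most $T$. Since $B(z_c)=0$, formula \eqref{eq:trotter} allows us to spend the remaining time and end as close to $z_c$ as we wish. So $P_T(z,W)>0$ for all $z$. By lower semicontinuity and compactness, $b=\inf_zP_T(z,W)>0$.

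Two independent copies of $Z$ are both in $W$ at time $T$ with probability at least $b^2$. Therefore
$$\|P_{T+T_1}(z,\cdot)-P_{T+T_1}(z',\cdot)\|\le1-ab^2\qquad\text{for all }z,z'\in M.$$
Iterating and using the invariance of $\mu$, we get $\|P_t(z,\cdot)-\mu\|\le(1-ab^2)^{\lfloor t/(T+T_1)\rfloor}$.
\end{proof}

The same argument gives the conclusion of \cite{LM15} under their assumption on the flip times.

\begin{corollary}\label{cor:renewal}
Assume \emph{\textbf{(i)}} and \emph{\textbf{(ii)}}. Let the intervals $\tau_1,\tau_2,\dots$ between flips be independent and identically distributed, with finite mean and a positive density on $(0,\infty)$. Then, for every initial state and every bounded measurable $f$,
$$\frac1T\int_0^Tf(Z_t)\,dt\longrightarrow\mu(f)\qquad\text{almost surely}.$$
\end{corollary}

\begin{proof}
The chain $Y_j=\sigma\varphi_{\tau_j}(Y_{j-1})$ has a kernel $Q$ that preserves $\mu$. For every $l$, $Q^{l+1}(z,\cdot)$ is the image under $\bt\mapsto\sigma\Phi_\bt(z)$ of a measure with positive density on $(0,\infty)^{l+1}$.

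Proposition \ref{prop:regular} and Lemma \ref{lem:overlap} give $l$, $a>0$ and an open neighborhood $W$ of $z_c$ such that $\|Q^{l+1}(y,\cdot)-Q^{l+1}(y',\cdot)\|\le1-a$ for $y,y'\in W$. Proposition \ref{prop:cover}, with target $\sigma z_c$, gives $Q^{k+1}(z,W)>0$ for all $z$. As above, $Q$ is uniformly ergodic, and so is the chain $(Y_{j-1},\tau_j)$.

Apply the law of large numbers for positive Harris chains \cite[Chapter 17]{MT09} to the function $(y,\tau)\mapsto\int_0^\tau f(\varphi_sy)\,ds$, whose stationary mean is $\mu(f)\,\mathbb E\tau_1$. The claim follows because $(\tau_1+\dots+\tau_j)/j\to\mathbb E\tau_1$ and $\tau_j/j\to0$.
\end{proof}

\subsection{Links with the Kalman condition}

We say that the \emph{Kalman condition} holds at a critical point $c$ if $e_1$ is cyclic for $S=\nabla^2V(c)$, that is, if the vectors $S^je_1$, $j\ge0$, span $\RR^n$.

\begin{proposition}\label{prop:kalman}
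If the Kalman condition holds at a critical point $c\in K$, then $\mu(\gamma^+(z_c))>0$.
\end{proposition}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto $e_1^\perp$. The differential of $B$ at $z_c$ is $L(\xi,\eta)=(\Pi\eta,-\Pi S\xi)$. Since $B(z_c)=0$, every vector field $Y$ satisfies $[Y,B](z_c)=LY(z_c)$. Moreover, $A(z_c)$ is a nonzero multiple of $(e_1,0)$. So $\fg(z_c)$ contains
$$L^{2j}(e_1,0)=\big((-\Pi S)^je_1,\,0\big)\quad\text{and}\quad L^{2j+1}(e_1,0)=\big(0,\,(-\Pi S)^{j+1}e_1\big),\qquad j\ge0.$$
As $\Pi S-S$ takes its values in $\RR e_1$, the vectors $(\Pi S)^je_1$ have the same span as the $S^je_1$, namely $\RR^n$. Those with $j\ge1$ therefore span $e_1^\perp$. Hence $\fg(z_c)=\RR^n\times e_1^\perp=T_{z_c}M$, and Theorem \ref{thm:krener} applies.
\end{proof}

\begin{corollary}\label{cor:iff}
Suppose that $V$ has compact sublevel sets and exactly one critical point $c$. Then $Z$ is exponentially ergodic on all regular energy surfaces if and only if \emph{\textbf{(i)}} and \emph{\textbf{(ii)}} hold on all of them. Under the Kalman condition at $c$, this happens if and only if the equilibrium is the only solution of \eqref{eq:newton} with $q_1$ constant.
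\end{corollary}

\begin{proof}
In view of Theorem \ref{thm:main} and Proposition \ref{prop:kalman}, it remains to see that \textbf{(i)} is necessary. A nonconstant solution with $q_1$ constant has energy larger than $V(c)$, so it lies on a regular energy surface. Along it $p_1=0$, and flips have no effect. The process started on this curve never leaves it.
\end{proof}

Neither of our two conditions implies the other.

\begin{example}
Let $n=3$, and let $\chi$ be smooth, compactly supported and equal to $1$ near the origin. For small $\eps>0$, the potential
$$V=\tfrac12(q_1^2+q_2^2+4q_3^2)+\eps\,q_1(q_2+q_3)\chi(q)$$
is uniformly convex and satisfies the Kalman condition at its minimum $0$. For large $R$, the curve $(0,R\cos t,R\cos2t)$ avoids the support of $\chi$ and solves \eqref{eq:newton}. So \textbf{(ii)} holds at all energies, while \textbf{(i)} fails at high energy.
\end{example}

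\begin{example}\label{ex:sym}
Let $n=2$ and $V=\frac12(q_1+q_2^2)^2+\frac12q_2^2$. If $q_1$ is constant along a solution, then $q_1+q_2^2=0$, so $q_2$ is constant too. Thus \textbf{(i)} holds. The invariant set $\{q_2=p_2=0\}$ contains $z_c$, so \textbf{(ii)} fails.
\end{example}

\subsection{Analytic potentials}

Suppose now that $V$ is real analytic. For vector fields $u,v$ on $\Omega$, let $\langle u:v\rangle=(Du)v+(Dv)u$ be their symmetric product, as used in \cite{LeM97} for the control of mechanical systems. Let $\cE$ be the smallest module of analytic vector fields on $\Omega$, over the analytic functions, that contains $e_1$ and obeys the following rules:
\begin{enumerate}
\item[\textbf{(a)}] If $u,v\in\cE$, then $\langle u:v\rangle\in\cE$.
\item[\textbf{(b)}] If a constant vector $a$ belongs to $\cE(q)=\{u(q):u\in\cE\}$ for all $q$ in a nonempty open set, then $a\in\cE$ and $(\nabla^2V)a\in\cE$.
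\end{enumerate}
For a constant $a\in\cE$, rule \textbf{(a)} shows that $\cE$ is stable under the derivative $\partial_a$.

\begin{theorem}\label{thm:analytic}
Let $V$ be analytic, and suppose that $\cE(q)=\RR^n$ for some $q\in\Omega$. Then every regular energy surface contains an open set $G$ with $\mu(G)=1$ such that
$$\lim_{t\to\infty}\|P_t(z,\cdot)-\mu\|=0\qquad\text{for all }z\in G.$$
\end{theorem}

The proof is given in Section \ref{sec:analytic}. The theorem applies to Example \ref{ex:sym}, where $(\nabla^2V)e_1=(1,2q_2)$. That example also shows that $G$ may be a proper subset of $M$.

\section{Applications}\label{sec:app}

\subsection{Generic potentials: the conjecture of Lykov and Malyshev}

Let $\cP$ be the finite-dimensional space spanned by the monomials of degree at most $2n$ that involve at most two of the variables $q_1,\dots,q_n$. Call a potential \emph{good} if \textbf{(i)} and \textbf{(ii)} hold on each of its regular energy surfaces. For a good potential, $Z$ is exponentially ergodic on each such surface for every $\lambda>0$, and the conclusions of Proposition \ref{prop:cover} and Corollary \ref{cor:renewal} hold.

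\begin{theorem}\label{thm:generic}
For every $V\in C^\infty(\Omega)$, the potential $V+P$ is good for Lebesgue-almost every $P\in\cP$. The good potentials contain a dense $G_\delta$ subset of $C^\infty(\Omega)$. The same is true in every linear subspace containing $\cP$, such as the space of pair potentials $\sum_{i\le j}V_{ij}(q_i,q_j)$.
\end{theorem}

\begin{proof}
Write $p'=(p_2,\dots,p_n)$, and set $f_k=B^k\partial_1V$, a function of $(q,p')$. Consider the two properties:
\begin{enumerate}
\item The functions $f_0,\dots,f_{2n-1}$ have no common zero with $p'\neq0$.
\item The Kalman condition holds at every critical point.
\end{enumerate}
Along a solution with $q_1$ constant we have $p_1=\partial_1V=0$. Such a solution is a trajectory of $B$ on which all the $f_k$ vanish. So the first property forces $p'=0$ and implies \textbf{(i)}. The second implies \textbf{(ii)} by Proposition \ref{prop:kalman}.

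By induction,
$$f_k=\Big(\sum_{j\ge2}p_j\partial_j\Big)^k\partial_1V+r_k,$$
where $r_k$ is a polynomial in $p'$ and in the derivatives of $V$ of order at most $k$. Fix $(\bar q,p')$ and $j\ge2$ with $p_j\neq0$, and let $k\le2n-1$. Adding $s(q_1-\bar q_1)(q_j-\bar q_j)^k\in\cP$ to the potential leaves $f_0,\dots,f_{k-1}$ unchanged at $(\bar q,p')$, and adds $s\,k!\,p_j^k$ to $f_k$. Hence the map $(q,p',P)\mapsto(f_0,\dots,f_{2n-1})$, computed for $V+P$, is a submersion on $\{p'\neq0\}$. Its zero set has dimension $(2n-1)+\dim\cP-2n<\dim\cP$, so it projects onto a null subset of $\cP$.

Since $\cP$ contains all quadratic polynomials, $(q,P)\mapsto(\nabla(V+P)(q),\nabla^2(V+P)(q))$ is a submersion. The symmetric matrices for which $e_1$ is not cyclic form a proper algebraic set, which is a finite union of submanifolds of positive codimension. So the pairs $(q,P)$ violating the second property lie in finitely many submanifolds of codimension at least $n+1$. These also project onto a null subset of $\cP$.

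This proves the first assertion, and with it the density statements. Finally, the first property is an open condition on $V$ when $(q,p')$ is restricted to a compact subset of $\{p'\ne0\}$, and so is the second when $q$ is restricted to a compact set. Together they therefore define a $G_\delta$ set.
\end{proof}

\subsection{Harmonic systems and chains}

The assumption of rational independence in \cite{LM15} can be dropped.

\begin{corollary}
Let $V(q)=\frac12\langle q,Sq\rangle$ with $S$ positive definite. Then $Z$ is exponentially ergodic on the regular energy surfaces if and only if $e_1$ is cyclic for $S$.
\end{corollary}

\begin{proof}
If $q_1$ is constant along a solution, repeated differentiation gives $\langle S^je_1,\dot q\rangle=0$ for all $j$. So cyclicity implies \textbf{(i)} as well as \textbf{(ii)}. If $e_1$ is not cyclic, then $S$ has an eigenvector orthogonal to $e_1$, and the corresponding normal mode is unaffected by flips.
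\end{proof}

\begin{corollary}
Let $V=\sum_{i=1}^nU_i(q_i)+\sum_{i=1}^{n-1}W_i(q_{i+1}-q_i)$, where the $U_i$ and $W_i$ are smooth and $W_i''>0$. Then $Z$ is exponentially ergodic on every regular energy surface.
\end{corollary}

\begin{proof}
Suppose that $q_1,\dots,q_j$ are constant along a solution, with $j<n$. The equation for $q_j$ shows that $W_j'(q_{j+1}-q_j)$ is constant, and hence so is $q_{j+1}$. This gives \textbf{(i)}. The Hessian is tridiagonal with nonzero entries next to the diagonal, so $e_1$ is cyclic for it.
\end{proof}

This covers the quartic Fermi--Pasta--Ulam chain and the Toda chain with fixed ends, and chains with multi-well pinning, at all regular energies.

\subsection{Anharmonic networks}

Consider a connected graph on $\{1,\dots,n\}$, and the potential
$$V(q)=\sum_iU_i(q_i)+\sum_{i\sim j,\ i<j}W_{ij}(q_j-q_i)\qquad\text{on }\RR^n.$$
For networks coupled to heat baths, bracket conditions were obtained in \cite{CEHR18} under a restriction on the graph, and in \cite{CE14} for polynomial interactions that distinguish neighboring particles from each other. The next result allows any graph and identical interactions. The price is an exceptional set of initial states. This cannot be avoided: if an automorphism of the network fixes the vertex $1$, the symmetric states form an invariant set.

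\begin{theorem}
Suppose that the $U_i$ and $W_{ij}$ are analytic on $\RR$, and that no $W_{ij}$ is a polynomial of degree at most $3$. Then the conclusion of Theorem \ref{thm:analytic} holds.
\end{theorem}

\begin{proof}
By connectedness, it suffices to show that $e_i\in\cE$ implies $e_j\in\cE$ for all $j\sim i$. For a family $f=(f_j)_{j\sim i}$ of analytic functions on $\RR$, set
$$u_f=\sum_{j\sim i}f_j(q_j-q_i)\,e_j,\qquad \cF=\{f:u_f\in\cE\}.$$
Write $W_{ij}(s)=W_{ji}(-s)$ when $j<i$. Subtracting from $(\nabla^2V)e_i$ its component along $e_i$ shows that $(W_{ij}'')_{j\sim i}\in\cF$. Moreover, with products taken componentwise,
$$\langle e_i:u_f\rangle=-u_{f'},\qquad\langle u_f:u_g\rangle=u_{(fg)'}.$$
So the space $\cF_j=\{f_j:f\in\cF\}$ contains $W_{ij}''$ and is stable under $f\mapsto f'$ and $(f,g)\mapsto(fg)'$.

We claim that $\cF_j$ is infinite-dimensional. Suppose it is not. If differentiation had an eigenvalue $\alpha\neq0$ on the complexification of $\cF_j$, this space would contain $e^{\alpha s},e^{2\alpha s},e^{4\alpha s},\dots$, which is impossible. So differentiation is nilpotent, and $\cF_j$ consists of polynomials. Their largest degree $m$ satisfies $2m-1\le m$. Then $W_{ij}''$ is affine, contrary to our assumption.

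We now choose points $s_j$, one at a time, so that the linear forms $f\mapsto f_j(s_j)$ are independent on $\cF$. This is possible because the common kernel of the forms already chosen has finite codimension, so its image in the next $\cF_j$ is nonzero. Independence persists when the $s_j$ are moved slightly. Hence $\cE(q)$ contains all the $e_j$, $j\sim i$, for $q$ in a nonempty open set, and rule \textbf{(b)} applies.
\end{proof}

\subsection{The Lennard-Jones gas}

Take $N\ge2$ particles in $\RR^d$, $d\ge2$. On the connected set $\Omega$ of configurations $q=(x_1,\dots,x_N)$ with distinct positions, let
$$V(q)=\sum_iU(x_i)+\sum_{i<j}\phi(|x_i-x_j|),\qquad\phi(r)=\sum_ka_kr^{-s_k}.$$
Here $\phi$ is a nonzero finite sum with exponents $s_k>0$, which includes the Lennard-Jones potential. The container $U$ is a polynomial. Only the velocity component of the first particle along a unit vector $e\in\RR^d$ is flipped.

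\begin{theorem}
Suppose that, for some $x\in\RR^d$, the vectors $e$ and $\partial_e^k\nabla U(x)$, $k\ge1$, span $\RR^d$. Then the conclusion of Theorem \ref{thm:analytic} holds.
\end{theorem}

Some asymmetry of the container is needed, since a rotational symmetry about the axis $e$ yields a conserved angular momentum. For $d=3$, the hypothesis holds for $U(x)=\langle x,Sx\rangle^m$ whenever $m\ge2$, $S$ is positive definite and $e$ is not an eigenvector of $S$. Indeed, if $w\cdot\nabla U(x+te)$ is constant in $t$, then $w$ is orthogonal to $Sx$ and $Se$. One can choose $x$ so that $e,Se,Sx$ are independent.

\begin{proof}
Let $e^i\in(\RR^d)^N$ have $e$ in the $i$-th block and zeros elsewhere. We have $e^1\in\cE$. We show that if $e^i\in\cE$, then $\cE$ contains every $e^j$ and every constant vector supported in the $i$-th block. This proves the theorem.

Take $q$ in the dense open set where the spanning condition holds at $x_i$, and where the complex roots $t_j,\bar t_j$ of the quadratic polynomials $|x_i-x_j+te|^2$, $j\neq i$, are nonreal and all distinct. Let $w=(w_1,\dots,w_N)$ be orthogonal to $\cE(q)$. Since $\partial_{e^i}^k\nabla V\in\cE$ for all $k\ge1$, the function $t\mapsto w\cdot\nabla V(q+te^i)$ is constant near $0$. Up to a constant, it equals
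$$w_i\cdot\nabla U(x_i+te)+\sum_{j\neq i}\ell_j(t)\,\chi\big((t-t_j)(t-\bar t_j)\big),$$
where $\ell_j(t)=(w_i-w_j)\cdot(x_i-x_j+te)$ and $\chi(s)=-\sum_ka_ks_k\,s^{-1-s_k/2}$.

Continue this function analytically along a path that ends at $t_j$ and avoids the other roots. The $j$-th factor $\chi$ tends to infinity in modulus, while the other terms stay bounded. So $\ell_j(t_j)=0$. A real affine function with a nonreal root vanishes identically, hence $\ell_j=0$ for all $j\neq i$.

It follows that $w_j\cdot e=w_i\cdot e=0$ and that $w_i\cdot\nabla U(x_i+te)$ is constant in $t$. The spanning condition gives $w_i=0$. So $\cE(q)$ contains the required vectors, and rule \textbf{(b)} concludes the proof.
\end{proof}

\section{Proofs of Propositions \ref{prop:regular} and \ref{prop:cover}}\label{sec:proof}

\begin{proof}[Proof of Proposition \ref{prop:regular}]
By Sard's theorem, the critical values of the countably many maps $\bt\mapsto\Phi_\bt(z_c)$, one for each number of flips, form a null set. So one of these maps is a submersion at some schedule $\bt^0$. Following \cite{BHS18}, we insert two more durations at the beginning:
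$$f(a,b,\bt)=\Phi_{(a,b,\bt)}(z_c)=\Phi_\bt\big(\sigma\varphi_b\,\sigma\varphi_a(z_c)\big).$$
At $(0,0,\bt^0)$, the derivative of $f$ with respect to $\bt$ is onto, and
$$\partial_af+\partial_bf=D\Phi_{\bt^0}(z_c)\big(F^0(z_c)+F^1(z_c)\big)=2\,D\Phi_{\bt^0}(z_c)\,B(z_c)=0.$$
Thus the direction $(1,1,0)$ changes the duration without moving the endpoint, to first order. It follows that $(0,0,\bt^0)$ is regular for $z_c$. Regularity is an open condition, so it also holds at nearby schedules with positive entries.
\end{proof}

For Proposition \ref{prop:cover} we need two lemmas. The first is an invariance principle of LaSalle type, in the spirit of \cite{JQ78}. It replaces the explicit computation on invariant tori in \cite{LM15}.

\begin{lemma}\label{lem:lasalle}
Assume \emph{\textbf{(i)}}. Let $C\subset M$ be nonempty and closed, with $\sigma C\subset C$ and $\varphi_tC\subset C$ for all $t\ge0$. Then $z_c\in C$ for some critical point $c\in K$.
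\end{lemma}

\begin{proof}
Let $m=\max_Cp_1$, which is nonnegative because $\sigma C\subset C$. Set $C_m=C\cap\{p_1=m\}$. The forward flows of $F^0$ and $F^1$ preserve $C$, so $p_1$ cannot increase along either of them from a point of $C_m$. Since $F^0p_1=-\partial_1V$ and $F^1p_1=\partial_1V$, we get $\partial_1V=0$ on $C_m$.

By \eqref{eq:trotter}, the forward flow of $B$ preserves $C$. It also preserves $p_1$, and hence $C_m$. Passing to an $\omega$-limit set, we find a trajectory $(q(t),p(t))_{t\in\RR}$ of $B$ contained in $C_m$. Along it, $q_1$ is constant, $\partial_1V=0$, and $\ddot q_j=-\partial_jV$ for $j\ge2$. So $q(t)$ solves Newton's equations, with energy $h-m^2/2$. By \textbf{(i)}, it is an equilibrium $c$. Then $p(t)=me_1$, and the trajectory is the point $z_c$.
\end{proof}

The second lemma uses the invariance of $\mu$ to dispense with negative times, an idea that goes back to \cite{Lob74}.

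\begin{lemma}\label{lem:dense}
Under \emph{\textbf{(i)}} and \emph{\textbf{(ii)}}, the set $\gamma^+(z)$ is dense in $M$ for every $z$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the group generated by $\sigma$ and the $\varphi_t$, $t\in\RR$. By Proposition \ref{prop:regular}, each $\gamma^+(z_c)$ has nonempty interior $R_c$. So the $\Gamma$-orbit of each $z_c$ is open. The complement of the union of these orbits is closed, invariant, and contains no $z_c$. It is empty by Lemma \ref{lem:lasalle}. Since $M$ is connected, $\Gamma$ acts transitively.

We have $\sigma R_c=R_c$ and $\varphi_tR_c\subset R_c$ for $t\ge0$. The sets $\varphi_tR_c$ and $R_c$ have the same measure, and $\mu$ has full support, so the first is dense in the second. Hence $\varphi_t\overline{R_c}=\overline{R_c}$. Thus $\overline{R_c}$ is $\Gamma$-invariant, and equals $M$.

For any $z$, Lemma \ref{lem:lasalle} shows that $\overline{\gamma^+(z)}$ contains some $z_c$. It then contains $\overline{\gamma^+(z_c)}=M$.
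\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cover}]
In this proof, a family of schedules is \emph{bounded} if its durations and numbers of flips are bounded. The map $\iota(q,p)=(q,-p)$ commutes with $\sigma$ and satisfies $\iota\varphi_t\iota=\varphi_{-t}$. So if a schedule takes $z$ to $z'$, the reversed schedule takes $\iota z'$ to $\iota z$.

Fix a critical point $c\in K$. By Proposition \ref{prop:regular}, a bounded family of schedules takes $z_c$ to all points of a nonempty open set $R$. The reversed family takes each point of $\iota R$ to $\iota z_c$. By Lemma \ref{lem:dense}, the open sets $\Phi_\bt^{-1}(\iota R)$ cover $M$ as $\bt$ ranges over the schedules, and finitely many of them suffice. So a bounded family takes every state to $\iota z_c$. By reversal, a bounded family takes $z_c$ to every state. Since $\sigma\iota z_c=z_c$, a bounded family connects any two states.

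To fix the number of flips, pass through a state with $p_1=0$. Any number of instantaneous flips can be inserted there without effect.
\end{proof}

\section{Proof of Theorem \ref{thm:analytic}}\label{sec:analytic}

Let $G$ be the open set of points of $M$ at which the strong bracket condition holds. We show that $G$ is large, that it is connected, and that the transition probabilities are asymptotically continuous on it.

\begin{lemma}\label{lem:brackets}
There is a nonzero analytic function $\delta$ on $\Omega$ such that $G$ contains all $(q,p)\in M$ with $\delta(q)\,p_1\neq0$.
\end{lemma}

\begin{proof}
On $M\cap\{p_1\neq0\}$ we use $(q,p_2,\dots,p_n)$ as local coordinates. In these coordinates $A=p_1\partial_{q_1}$, and $B$ keeps its expression.

Call a vector field on this set \emph{admissible} if, for some nonzero analytic function $\delta$ on $\Omega$, it is locally on $\{\delta p_1\neq0\}$ a finite combination of elements of $\fg$ with smooth coefficients. Admissible fields form a module. They are stable under brackets with each other and with $B$, and they include $\partial_{q_1}$.

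For an analytic vector field $u$ on $\Omega$, set $\widehat u=\sum_{j\ge2}u_j(q)\partial_{p_j}$. Let $\cE'$ be the module of those $u$ for which $\widehat u$ is admissible. It contains $e_1$, since $\widehat{e_1}=0$. We check that it obeys \textbf{(a)} and \textbf{(b)}. A direct computation gives
$$[\partial_{q_1},\widehat u]=\widehat{\partial_1u},\qquad[\widehat u,B]=\sum_{j\ge2}\big(u_j\partial_{q_j}-p_j\widehat{\partial_ju}\big).$$
Therefore
$$\widehat{\langle u:v\rangle}=-\big[\widehat v,[\widehat u,B]\big]+v_1[\partial_{q_1},\widehat u]+u_1[\partial_{q_1},\widehat v],$$
which proves \textbf{(a)}.

Next, let a constant vector $a$ belong to $\cE'(q)$ for all $q$ in a nonempty open set. Let $r$ be the maximal dimension of $\cE'(q)$, and choose $u^1,\dots,u^r\in\cE'$ whose Gram determinant $\delta$ is not identically zero. The Gram determinant of $u^1,\dots,u^r,a$ vanishes on an open set, hence on $\Omega$. So on $\{\delta\neq0\}$ the vector $a$ is a combination of the $u^i$ with analytic coefficients, and $a\in\cE'$. Then the fields
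$$a\cdot\partial_q=a_1\partial_{q_1}+[\widehat a,B]\qquad\text{and}\qquad\widehat{(\nabla^2V)a}=-[a\cdot\partial_q,B]$$
are admissible, which proves \textbf{(b)}.

Thus $\cE\subset\cE'$. By assumption, $\cE(q)=\RR^n$ at some point, and hence on an open set. So every constant vector $a$ lies in $\cE'$, and the fields $\widehat a$ and $a\cdot\partial_q$ are admissible. These include all the coordinate vector fields.
\end{proof}

\begin{lemma}\label{lem:connected}
The set $G$ has full measure, is invariant under $\sigma$ and all the $\varphi_t$, and is connected.
\end{lemma}

\begin{proof}
Full measure follows from Lemma \ref{lem:brackets}. Invariance under $\sigma$ follows from $\sigma_*A=-A$ and $\sigma_*B=B$. For $Y\in\fg$, the curve $t\mapsto D\varphi_{-t}\,Y(\varphi_tz)$ in $T_zM$ is analytic, and its derivatives at $0$ are iterated brackets of $Y$ with $F^0$, evaluated at $z$. So this curve stays in $\fg(z)$. This classical argument (see \cite{SJ72}) gives invariance under $\varphi_t$.

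The interior $K\cap\{V<h\}$ of $K$ is connected. A line in the direction $e_1$ through an interior point meets $K\cap\{V=h\}$, so $\partial_1V$ is not identically zero. Hence the set $K'$ of interior points at which $\delta\,\partial_1V\neq0$ is dense in $K$. For $q\in K'$, the whole momentum sphere over $q$ lies in $G$, because a trajectory starting there with $p_1=0$ immediately leaves $\{p_1=0\}$.

By the Maupertuis principle, the solutions of energy $h$ in the interior of $K$ are, up to parametrization, the geodesics of the metric $(h-V)|dq|^2$. So each interior point has a neighborhood in which any two points are joined by such a solution. Since $G$ is invariant under the flow, the spheres over the points of $K'$ in this neighborhood lie in the same component of $G$. By connectedness of the interior of $K$, all the spheres over $K'$ lie in one component. Their union is dense in $M$, so $G$ is connected.
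\end{proof}

Now define
$$\rho(z,z')=\lim_{t\to\infty}\|P_t(z,\cdot)-P_t(z',\cdot)\|.$$
The limit is nonincreasing, and $\rho$ is a measurable pseudometric with values in $[0,1]$.

\begin{lemma}\label{lem:continuous}
The function $\rho$ is continuous on $G\times G$.
\end{lemma}

\begin{proof}
Let $z\in G$. By Theorem \ref{thm:krener}, some schedule is regular for $z$. Let $k$ be its number of flips. By analyticity, almost every $\bt\in\RR^{k+1}$ is regular for $z$.

Changing the last entry of $\bt$ amounts to composing $(\Phi_\bt(z),|\bt|)$ with a diffeomorphism of $M\times\RR$. So regularity does not depend on $t_k$. For the same reason, it is preserved when further flips and durations are appended. Hence, almost surely on $\{N_T\ge k\}$, the schedule of $Z$ on $[0,T]$ is regular for $z$. By \eqref{eq:overlap},
$$\limsup_{y\to z}\rho(y,z)\le\mathbb P(N_T<k).$$
Let $T\to\infty$ and use the triangle inequality.
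\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:analytic}]
We conclude with a zero-one argument related to Doob's theorem; compare \cite{KS15}. Let $Y,Y'$ be independent stationary copies of $Z$. By convexity of the total variation distance,
$$\rho\le(P_t\otimes P_t)\rho.$$
So $\rho(Y_m,Y_m')$, $m=0,1,\dots$, is a bounded submartingale. Its first two moments are constant, so it is almost surely constant in $m$. Thus, for $\mu\otimes\mu$-almost every $(z,z')\in G\times G$ and every $m$, the function $\rho$ equals $\rho(z,z')$ almost everywhere for $P_m(z,\cdot)\otimes P_m(z',\cdot)$.

Take such a pair with $\rho(z,z')<1$. For some $m$, the measures $P_m(z,\cdot)$ and $P_m(z',\cdot)$ have a nonzero common part, which is carried by $G$. Let $y\in G$ belong to its support. The product measure charges every neighborhood of $(y,y)$. Since $\rho$ is continuous and $\rho(y,y)=0$, we get $\rho(z,z')=0$.

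So $\rho\in\{0,1\}$ almost everywhere on $G\times G$, and hence everywhere by Lemma \ref{lem:continuous}. As $G$ is connected, $\rho=0$ on $G\times G$. Finally, for $z\in G$, dominated convergence gives
$$\|P_t(z,\cdot)-\mu\|\le\int_G\|P_t(z,\cdot)-P_t(z',\cdot)\|\,\mu(dz')\longrightarrow0.\qedhere$$
\end{proof}

\end{document}
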